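\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}

\title[Allen-Cahn flows from the Clifford torus to the equators]{Connecting orbits for the Allen-Cahn functional via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Gaspar: in the $3$-sphere, the negative gradient flow of the Allen-Cahn energy joins the critical point that vanishes on the Clifford torus to every ground state. The proof rests on the maximum principle and the intermediate value theorem.
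\end{abstract}

\maketitle

\section{Introduction}

A basic question in Morse theory is to decide which critical points of a functional are joined by gradient flow lines. This article deals with that question for the \emph{Allen-Cahn energy} of the round $3$-sphere,
\[
E_\e(u)=\int_{S^3}\Big(\frac{\e}{2}|\nabla u|^2+\frac1\e W(u)\Big),
\]
where $W$ is a symmetric double-well potential, for instance $W(u)=(1-u^2)^2/4$. Its flow lines are the solutions of the \emph{parabolic Allen-Cahn equation}
\begin{equation}\label{PAC}\tag{PAC}
\partial_t u=\Delta u-\e^{-2}W'(u).
\end{equation}

\subsection*{Low energy critical points and their connections}
The nonconstant critical points of least energy are called \emph{ground states}. They were studied by Caju, Gaspar, Guaraco and Matthiesen \cite{CGGM}, and their nodal sets are equators. For small $\e$, the next energy level is occupied by critical points whose nodal sets are Clifford tori. That fact is much deeper: it depends on the solution of the Willmore conjecture by Marques and Neves \cite{MN} and on a rigidity theorem of Hiesmayr \cite{H}. Chen and Gaspar \cite{CG23} used it to connect a critical point of the second kind to a two-parameter family of ground states. In \cite{CG} they reached all ground states, by proving the following result.

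\begin{mainthm}
Let $W$ be a symmetric double-well potential, and let $\e>0$ be sufficiently small. Let $u_\e^{-\infty}$ be a critical point of $E_\e$ whose zero set is the Clifford torus $\{x\in S^3\mid x_1^2+x_2^2=x_3^2+x_4^2\}$, and let $u_\e^{+\infty}$ be any ground state. Then \eqref{PAC} has a solution $u_\e$, defined for all $t\in\R$, with
\[
\|u_\e(t)-u_\e^{\pm\infty}\|_{W^{1,2}(S^3)}\to0\quad\text{as}\quad t\to\pm\infty .
\]
\end{mainthm}

The proof in \cite{CG} starts from the classification of low energy critical points mentioned above. It perturbs $E_\e$ to a Morse function, whose gradient flow is quasilinear and nonlocal. It then finds orbits of that flow by handle attachments and a homological argument with $5$-sweepouts, and finally removes the perturbation. Chen \cite{Chen} has recently carried this scheme over to least-area Clifford hypersurfaces in higher dimensions.

Our purpose is to give an elementary proof. We use neither the classification, nor Morse indices, nor invariant manifolds, and we do not perturb the functional. Apart from textbook facts on elliptic and parabolic equations, the argument needs one quoted result, the radial symmetry of ground states from \cite{CGGM}. For the standard potential it applies to every $\e$ for which $u_\e^{-\infty}$ exists; see the Remark at the end.

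\subsection*{Reflections and connectedness}
Ground states are parametrized by their poles $v\in S^3$. Modulo the rotations that fix $u_\e^{-\infty}$, the poles form an \emph{arc} $\Gamma$, so a connectedness argument should be enough to reach them all. We work with functions that are even and monotone in each of the two angles of the Clifford torus. This class is preserved by the flow, and an equilibrium in it that depends on one of the angles is a ground state with pole in $\Gamma$. Arbitrarily close to $u_\e^{-\infty}$ we find a path of initial data in this class which converge to ground states. Reflection inequalities show that the limiting pole varies continuously, and symmetry shows that the ends of the path go to the ends of $\Gamma$. Hence every pole is attained. Letting the path shrink to $u_\e^{-\infty}$ gives the eternal solution.

The individual tools have a history. The closest earlier argument is \cite[Proposition 1]{CG23}, from which we take the idea of shooting between the open basins of $\pm1$. Lemma \ref{order} is an instance of the sliding method \cite{BN}, and for stationary solutions it is the Frankel property of \cite{H}. Lemma \ref{unique} adapts the uniqueness theory for small diffusion of Angenent \cite{A} and Cl\'ement--Sweers \cite{CS}. Lemma \ref{cone} is modeled on Pacella's use of half-domain eigenvalues \cite{P}, and Lemma \ref{drift} on the reflection inequalities used by Salda\~na and Weth \cite{SW}. The final passage to the limit is a standard way to produce connecting orbits, as in \cite{DH}.

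\subsection*{Organization}
Section \ref{sec:prelim} contains the facts we need about the flow and about symmetric stationary solutions. In Section \ref{sec:orbits} we study the limiting pole and reduce the Main Theorem to Theorem \ref{onto}, which is proved in Section \ref{sec:top}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section we work on the unit sphere $S^n$, with $n=2$ or $3$.

\subsection{Phase transitions}
We take the same class of potentials as \cite{CG}.

\begin{defi}
A \emph{symmetric double-well potential} is an even function $W\in C^\infty(\R)$ with $W\ge0$, $W^{-1}(0)=\{\pm1\}$, $W''(0)<0<W''(1)$, and $W'<0$ on $(0,1)$.
\end{defi}

By a \emph{stationary solution} we mean a solution of
\begin{equation}\label{AC}\tag{AC}
\Delta z=\e^{-2}W'(z)
\end{equation}
with values in $[-1,1]$. This bound is the usual convention, and it makes the values of $W$ outside $[-1,1]$ irrelevant. (It holds automatically for any solution that has a zero. Indeed, by Modica's inequality $\e^2|\nabla z|^2\le 2W(z)$, see \cite{FV}, a solution that attains $\pm1$ is constant.) A nonconstant stationary solution satisfies $|z|<1$ by the strong maximum principle, and changes sign because $\int W'(z)=0$.

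\subsection{The parabolic flow}
Let $X$ be the set of continuous functions $S^n\to[-1,1]$, with the sup norm $\|\cdot\|$. Write $\Phi_tu$ for the solution of \eqref{PAC} with initial value $u\in X$. The following facts are standard; see \cite{Henry,PW}.
\begin{enumerate}
\item[(F1)] $\Phi$ is a global semiflow on $X$ that commutes with isometries, and $\|\Phi_tu-\Phi_t\tilde u\|\le e^{Ct}\|u-\tilde u\|$. For $t>0$ the map $\Phi_t\colon X\to C^2(S^n)$ is continuous. The set $\bigcup_{t\ge1}\Phi_t(X)$ is relatively compact in $C^2(S^n)$.
\item[(F2)] If $u\le\tilde u$ and $u\ne\tilde u$, then $\Phi_tu<\Phi_t\tilde u$ everywhere for $t>0$.
\item[(F3)] If $u\in X\cap W^{1,2}$ is not stationary, then $E_\e(\Phi_tu)<E_\e(u)$ for $t>0$. For $u\in X$, the set $\omega(u)$ of $C^2$ limit points of $\Phi_tu$ as $t\to+\infty$ consists of stationary solutions. The same is true of the limit points, as $t\to-\infty$, of an eternal solution in $X$.
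\end{enumerate}
Define the open sets
\[
\cB_\pm=\{u\in X\mid \pm\Phi_tu>0\text{ everywhere, for some }t\}.
\]
Comparison with spatially constant solutions shows that $\Phi_tu\to\pm1$ for $u\in\cB_\pm$. Thus $\cB_+$ and $\cB_-$ are disjoint, and $u\in\cB_\pm$ if and only if $\pm1\in\omega(u)$.

\begin{lem}\label{order}
Let $u\le\tilde u$ be distinct elements of $X$, with $0\notin\omega(u)$. Then $u\in\cB_-$ or $\tilde u\in\cB_+$. In particular, two distinct nonconstant stationary solutions are never ordered.
\end{lem}

\begin{proof}
Choose $t_j\to\infty$ with $\Phi_{t_j}u\to z$ and $\Phi_{t_j}\tilde u\to\tilde z$. If $z=\pm1$ we are done, so assume that $z$ is nonconstant. By (F2), $(\Phi_1u)\circ g\le\Phi_1\tilde u$ for all $g$ near the identity of $\mathrm{SO}(n+1)$. Hence the closed set
\[
G=\{g\in \mathrm{SO}(n+1)\mid z\circ g\le\tilde z\}
\]
contains a neighborhood of the identity. If $z\circ g=\tilde z$ for one $g\in G$, then $\int z=\int\tilde z$, so $z\circ g=\tilde z$ for all $g\in G$. Then $z$ is invariant under all small rotations, hence constant, a contradiction. Therefore, by (F2), $z\circ g<\tilde z$ everywhere for each $g\in G$. So $G$ is also open, and $G=\mathrm{SO}(n+1)$. This gives $\min\tilde z\ge\max z>0$, and so $\tilde u\in\cB_+$.
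\end{proof}

\subsection{Symmetric stationary solutions}
We call a stationary solution \emph{monotone with pole} $v\in S^n$ if it is a nonconstant, nondecreasing function of $x\cdot v$. In terms of the latitude $s=\arcsin(x\cdot v)$, it solves
\begin{equation}\label{ode}
(\cos^{n-1}s\;y')'=\e^{-2}\cos^{n-1}s\;W'(y).
\end{equation}
Here is the result we quote. In \cite{CGGM} it is stated for the unstable solutions, which on $S^n$ are all the solutions other than $\pm1$.

\begin{thm*}[{\cite[Theorems 2.1 and 2.7, Corollary 2.6]{CGGM}}]
If $n\e^2<-W''(0)$, then the energy attains its minimum among the stationary solutions on $S^n$ other than $\pm1$, and every minimizer is monotone with some pole.
\end{thm*}

We also use monotone iteration \cite{S}. Let $\Omega$ be a smooth domain in $S^n$ whose first Dirichlet eigenvalue satisfies $\lambda_1\e^2<-W''(0)$, and let $\varphi>0$ be a first eigenfunction. Consider the problem
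\begin{equation}\label{dir}
\Delta z=\e^{-2}W'(z)\ \text{ and }\ 0<z\le1\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega .
\end{equation}
Small positive multiples of $\varphi$ are subsolutions and $1$ is a supersolution. Iterating from them gives solutions that are invariant under the isometries preserving $\Omega$. By Hopf's lemma, any solution of \eqref{dir} lies above a small multiple of $\varphi$, so it lies between two invariant solutions.

If $\Omega$ is a hemisphere, an invariant solution of \eqref{dir} solves \eqref{ode} on $[0,\pi/2)$. The function $\cos^{n-1}s\;y'$ is then strictly decreasing and vanishes at $\pi/2$, so $y'>0$. Its odd extension is therefore a monotone solution on $S^n$.

\begin{lem}\label{unique}
For small $\e$ there is exactly one monotone solution with a given pole. As a function of the latitude it is odd, and its derivative is positive on $(-\pi/2,\pi/2)$.
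\end{lem}

\begin{proof}
Let $Y$ be an odd solution as just constructed. Suppose that, along a sequence $\e\to0$, there is a monotone solution $y\ne Y$ with the same pole. By Lemma \ref{order}, $y(s_0)=Y(s_0)$ for some $|s_0|<\pi/2$. Replacing $y(s)$ by $-y(-s)$ if necessary, we may assume $s_0\ge0$. By monotonicity and ODE uniqueness, $y$ and $Y$ are positive on $(s_0,\pi/2]$, and $m=\max_{[s_0,\pi/2]}|y-Y|>0$. Let $s_1$ be a point where this maximum is attained.

Fix $\kappa\in(0,1)$ with $W''>0$ on $[\kappa,1]$, and $c>0$ with $-W'(\tau)\ge c\tau$ on $[0,\kappa]$. If a stationary solution satisfies $0<z\le\kappa$ in a ball, then $\Delta z+c\e^{-2}z\le0$ there, so the first Dirichlet eigenvalue of the ball is at least $c\e^{-2}$. Hence there is an $L$, independent of $\e$, such that no stationary solution satisfies $0<z\le\kappa$ throughout a band of latitudes of width $L\e$. In particular $Y(L\e)>\kappa$.

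At latitude $s_1$ we have $(y-Y)\Delta(y-Y)\le0$, so one of $y(s_1)$, $Y(s_1)$ is less than $\kappa$. Thus $Y(s_0)=y(s_0)<\kappa$, which gives $s_0<L\e$. Both functions exceed $\kappa$ at $s_0+L\e$, so $s_1<s_0+L\e$.

Now use the variable $\tau=(s-s_0)/\e$. Along a subsequence, $y$ and $Y$ converge in $C^2_{\rm loc}[0,\infty)$ to nondecreasing solutions of $H''=W'(H)$ with $H(0)\le\kappa\le H(L)$ and $H\le1$. Such a solution tends to $1$ at infinity, so $H'=\sqrt{2W(H)}$. The two limits have the same initial value, so they are the same function $H$, and $H'(0)>0$. Along a further subsequence, $(y-Y)/m$ converges to a solution of
\[
Z''=W''(H)Z,\qquad Z(0)=0,\qquad \sup_{[0,\infty)}|Z|=\max_{[0,L]}|Z|=1 .
\]
The Wronskian $Z'H'-ZH''$ is constant. It tends to $0$ at infinity, since $Z$ and $Z'$ are bounded and $H',H''\to0$. Hence $Z'(0)=0$ and $Z\equiv0$, a contradiction.
\end{proof}

From now on $\e$ is small and fixed, and $E=E_\e$. On $S^3$ we use the coordinates
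\[
x=(\cos r\cos\theta_1,\ \cos r\sin\theta_1,\ \sin r\cos\theta_2,\ \sin r\sin\theta_2),\qquad 0\le r\le\pi/2 .
\]
The Clifford torus is $\{r=\pi/4\}$. Let $\T$ be the group of rotations in $\theta_1$ and $\theta_2$, and let $a_v$ be the monotone solution on $S^3$ with pole $v$.

\begin{prop}\label{stationary}
Every ground state on $S^3$ is one of the $a_v$. Moreover, there is a stationary solution $b=b(r)$, with $b'<0$ on $(0,\pi/2)$, such that:
\begin{enumerate}
\item[(i)] the stationary solutions whose zero set is the Clifford torus are $\pm b$;
\item[(ii)] the $\T$-invariant stationary solutions with energy at most $E(b)$ are $\pm1$ and $\pm b$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim follows from the quoted theorem and Lemma \ref{unique}.

Let $h\colon S^3\to S^2$ be the Hopf map, with last component $\cos 2r$. For functions $\zeta$ on $S^2$ we have
\[
\Delta(\zeta\circ h)=4(\Delta\zeta)\circ h,\qquad E_\e(\zeta\circ h)=\pi E_{2\e}(\zeta).
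\]
So the $\T$-invariant stationary solutions on $S^3$ are the pullbacks of the stationary solutions on $S^2$, with parameter $2\e$, that depend only on the last coordinate. Let $b$ be the pullback of the monotone solution with pole $(0,0,1)$. Then (ii) follows from the quoted theorem and Lemma \ref{unique}, applied on $S^2$.

For (i), let $\Omega$ be either of the solid tori bounded by the Clifford torus. A $\T$-invariant solution of \eqref{dir} descends to an invariant solution on a hemisphere of $S^2$, so it equals $|b|$ by Lemma \ref{unique}. Every solution of \eqref{dir} lies between two invariant ones, so it also equals $|b|$. Hence a stationary solution $z$ as in (i) satisfies $|z|=|b|$. Since $z$ changes sign, $z=\pm b$.
\end{proof}

\section{Heteroclinic orbits}\label{sec:orbits}

We now work on $S^3$. For a unit vector $w$, let $\sigma_w(x)=x-2(x\cdot w)w$ and
\[
\cP_w=\{u\in X\mid u\ge u\circ\sigma_w\text{ on the hemisphere }\{x\cdot w\ge0\}\}.
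\]
This set is closed. It is also forward invariant: the difference $\Phi_tu-(\Phi_tu)\circ\sigma_w$ solves a linear parabolic equation and vanishes on the boundary of the hemisphere, so the maximum principle applies. Since $a_v$ is strictly increasing in $x\cdot v$,
\begin{equation}\label{pole}
a_v\in\cP_w\iff v\cdot w\ge0 .
\end{equation}

\subsection{The limiting pole}
Let $\cC$ be the intersection of the sets $\cP_w$ over all unit vectors of the form $(w_1,w_2,0,0)$ with $w_1\ge0$, or $(0,0,w_3,w_4)$ with $w_3\ge0$. Then $\cC$ is closed and forward invariant. Its elements are even in each $\theta_i$ and nonincreasing for $\theta_i\in[0,\pi]$. By \eqref{pole}, $a_v\in\cC$ if and only if $v$ lies on the arc
\[
\Gamma=\{(\cos\beta,0,\sin\beta,0)\mid 0\le\beta\le\pi/2\},
\]
which joins the coordinate vectors $e_1$ and $e_3$.

\begin{lem}\label{cone}
A stationary solution $z\in\cC$ with $E(z)\le E(b)$ is $\pm1$, $\pm b$, or $a_v$ with $v\in\Gamma$.
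\end{lem}

\begin{proof}
If $z$ is $\T$-invariant, apply Proposition \ref{stationary}(ii). Otherwise we may assume $\partial_{\theta_1}z\not\equiv0$, the case of $\theta_2$ being symmetric. For $\xi\perp e_2$, consider the Killing field
\[
K_\xi(x)=x_2\,\xi-(x\cdot\xi)\,e_2 .
\]
The function $K_\xi z$ lies in the kernel of $\Delta-\e^{-2}W''(z)$, and it is odd in $x_2$ because $z$ is even in $x_2$. On the hemisphere $\{x_2>0\}$, the function $K_{e_1}z=-\partial_{\theta_1}z$ is nonnegative and not identically zero. So it is a first Dirichlet eigenfunction of this operator on the hemisphere. The first eigenvalue is simple, so every $K_\xi z$ is a multiple of $K_{e_1}z$.

The kernel of the linear map $\xi\mapsto K_\xi z$ is therefore a plane in $e_2^\perp$ that does not contain $e_1$. Write it as $\{e_2,v\}^\perp$, where $v\perp e_2$ is a unit vector with $v_1>0$. The fields $K_\xi$ with $\xi$ in this plane generate the Lie algebra of the rotations that fix $v$. Hence $z=F(x\cdot v)$ for some function $F$. Finally, $K_{e_1}z=x_2v_1F'(x\cdot v)$, so $F'\ge0$. Thus $z=a_v$, and $v\in\Gamma$ because $z\in\cC$.
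\end{proof}

\begin{lem}\label{drift}
Suppose that $u_j\to u$ in $X$, that $a_v\in\omega(u)$, and that $a_{v_j}\in\omega(u_j)$. Then $v_j\to v$.
\end{lem}

\begin{proof}
Fix a unit vector $w$ with $v\cdot w>0$. The function $a_v-a_v\circ\sigma_w$ is positive on $\{x\cdot w>0\}$, and by Hopf's lemma its normal derivative does not vanish on the boundary. For every function $\phi$, the difference $\phi-\phi\circ\sigma_w$ is zero on that boundary. It follows that $\cP_w$ contains all elements of $X$ in some open $C^1$ neighborhood of $a_v$.

This neighborhood contains $\Phi_Tu$ for some $T>0$, and hence $\Phi_Tu_j$ for large $j$. Since $\cP_w$ is closed and forward invariant, $a_{v_j}\in\cP_w$, that is, $v_j\cdot w\ge0$. So every accumulation point $v'$ of $(v_j)$ satisfies $v'\cdot w\ge0$ whenever $v\cdot w>0$. If $v'\ne v$, this fails for $w=(v-v')/|v-v'|$.
\end{proof}

Consider the forward invariant set
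\[
\cS=\{u\in\cC\cap W^{1,2}\mid E(u)<E(b)\}\setminus(\cB_+\cup\cB_-).
\]
For $u\in\cS$, Lemma \ref{cone} shows that $\omega(u)\subset\{a_v\mid v\in\Gamma\}$. Lemma \ref{drift}, applied to a constant sequence, shows that $\omega(u)$ is a single point. We may therefore define the \emph{limiting pole}
\[
\Lambda\colon\cS\to\Gamma\qquad\text{by}\qquad \Phi_tu\to a_{\Lambda(u)}\ \text{ in $C^2$ as }t\to+\infty .
\]
The map $\Lambda$ is constant along orbits. By Lemma \ref{drift} again, it is continuous in the sup norm.

\subsection{Construction of the eternal solution}
The Main Theorem is a consequence of the following statement, which we prove in Section \ref{sec:top}.

\begin{thm}\label{onto}
For every $v\in\Gamma$ there are $u_j\in\cS$ with $\|u_j-b\|\to0$ and $\Lambda(u_j)=v$.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{stationary}, $u_\e^{-\infty}=\pm b$ and $u_\e^{+\infty}=a_v$ for some $v\in S^3$. Equation \eqref{PAC} is invariant under $u\mapsto-u$, and $-a_v=a_{-v}$, so we may assume $u_\e^{-\infty}=b$. After a rotation in $\T$, we may also assume $v\in\Gamma$. Let $u_j$ be given by Theorem \ref{onto}.

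Fix $\eta>0$ smaller than the distance from $b$ to the compact set $\{1,-1,-b\}\cup\{a_{v'}\mid v'\in\Gamma\}$. By Lemma \ref{cone},
\begin{equation}\label{isolated}
\text{$b$ is the only stationary $z\in\cC$ with $E(z)\le E(b)$ and $\|z-b\|\le\eta$.}
\end{equation}
Since $\Phi_tu_j\to a_v$, for large $j$ there is a first time $t_j$ at which $\|\Phi_{t_j}u_j-b\|=\eta$. By (F1), $t_j\to\infty$, and along a subsequence $\Phi_{t_j+t}u_j$ converges in $C^2$, for every $t\in\R$, to an eternal solution $u(t)$. This solution satisfies
\[
u(t)\in\cC,\qquad E(u(t))\le E(b),\qquad \|u(t)-b\|\le\eta\ \text{ for }t\le0,\qquad\|u(0)-b\|=\eta .
\]

By (F3) and \eqref{isolated}, $u(t)\to b$ in $C^2$ as $t\to-\infty$. Also by \eqref{isolated}, $u(0)$ is not stationary, so $E(u(1))<E(b)$. Moreover, $u(1)$ is the limit of $\Phi_{t_j+1}u_j\in\cS$, so it lies outside the open set $\cB_+\cup\cB_-$. Thus $u(1)\in\cS$, and by continuity
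\[
\Lambda(u(1))=\lim_{j\to\infty}\Lambda(\Phi_{t_j+1}u_j)=v .
\]
Hence $u(t)\to a_v$ in $C^2$ as $t\to+\infty$. In particular, both limits hold in $W^{1,2}(S^3)$.
\end{proof}

\section{Topological argument}\label{sec:top}

Let $p=-b'(r)$. Then $0<p\le C\sin r\cos r$ for $0<r<\pi/2$, so $p$, $p\cos\theta_1$ and $p\cos\theta_2$ are Lipschitz functions on $S^3$. For $\delta>0$ and $(\mu,\lambda)\in[-1,1]\times[0,1]$, put
\[
u_{\mu,\lambda}=b+\delta\psi_{\mu,\lambda},\qquad \psi_{\mu,\lambda}=p\,\big(\mu+(1-\lambda)\cos\theta_1+\lambda\cos\theta_2\big).
\]

\begin{lem}\label{family}
If $\delta$ is small, then $u_{\mu,\lambda}\in\cC$ and $E(u_{\mu,\lambda})<E(b)$ for all $(\mu,\lambda)$.
\end{lem}

\begin{proof}
Since $|b|<1$, we have $u_{\mu,\lambda}\in X$ for small $\delta$. For $w=(w_1,w_2,0,0)$,
\[
u_{\mu,\lambda}-u_{\mu,\lambda}\circ\sigma_w=2\delta(1-\lambda)\frac{p}{\cos r}\,w_1\,(x\cdot w),
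\]
and a similar formula holds for $w=(0,0,w_3,w_4)$. So $u_{\mu,\lambda}\in\cC$.

Let $Q(\psi)=\int|\nabla\psi|^2+\e^{-2}W''(b)\psi^2$, and let $\alpha_i=\int p^2|\nabla\theta_i|^2>0$. The derivative of $b$ along the Killing field $x_3e_1-x_1e_3$ is $p\cos\theta_1\cos\theta_2$, so this function solves the linearized equation. Integrating first in the angles, we get
\[
0=Q(p\cos\theta_1\cos\theta_2)=\tfrac14\big(Q(p)+\alpha_1+\alpha_2\big).
\]
In the same way $Q(p\cos\theta_i)=\frac12(Q(p)+\alpha_i)$, and the functions $p$, $p\cos\theta_1$, $p\cos\theta_2$ are $Q$-orthogonal. Therefore
\[
Q(\psi_{\mu,\lambda})=-\mu^2(\alpha_1+\alpha_2)-\tfrac12(1-\lambda)^2\alpha_2-\tfrac12\lambda^2\alpha_1\le-\tfrac14\min\{\alpha_1,\alpha_2\}.
\]
The lemma follows, because $E(u_{\mu,\lambda})=E(b)+\frac12\e\delta^2Q(\psi_{\mu,\lambda})+O(\delta^3)$ uniformly in $(\mu,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onto}]
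Fix a small $\delta$. Proposition \ref{stationary}(ii) gives $E(0)>E(b)$, so $0\notin\omega(u_{\mu,\lambda})$ and Lemma \ref{order} applies to these functions. They increase with $\mu$, and
\[
u_{-1,\lambda}\le b\le u_{1,\lambda},
\]
where neither inequality is an identity. Since $b\notin\cB_+\cup\cB_-$, Lemma \ref{order} gives $u_{\pm1,\lambda}\in\cB_\pm$.

The sets $\cB_\pm$ are open and disjoint, so for each $\lambda$ there is a $\mu(\lambda)$ such that $u_{\mu(\lambda),\lambda}$ lies in neither. By Lemma \ref{order}, there is only one such value. The graph of $\lambda\mapsto\mu(\lambda)$ is the set of parameters for which $u_{\mu,\lambda}\notin\cB_+\cup\cB_-$. This set is compact, so $\mu(\lambda)$ is continuous. By Lemma \ref{family} we have $u_{\mu(\lambda),\lambda}\in\cS$, and we obtain a continuous path
\[
\gamma\colon[0,1]\to\Gamma,\qquad\gamma(\lambda)=\Lambda(u_{\mu(\lambda),\lambda}).
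\]

For $\lambda=0$ the initial value does not depend on $\theta_2$. Neither does its limit $a_{\gamma(0)}$, so $\gamma(0)=e_1$. Likewise $\gamma(1)=e_3$. By the intermediate value theorem, $\gamma$ covers the arc $\Gamma$. Since $\|u_{\mu,\lambda}-b\|\le2\delta\|p\|$, letting $\delta\to0$ completes the proof.
\end{proof}

\begin{rmk}
Beyond the condition $8\e^2<-W''(0)$, the smallness of $\e$ was used only in Lemma \ref{unique}. If $W'(\tau)/\tau$ is strictly increasing on $(0,1)$, that lemma holds whenever $n\e^2<-W''(0)$, and the rescaling argument can be replaced by a classical computation. Let $(s_0,s_2)\subset(s_0,\pi/2)$ be the maximal interval on which $y-Y$ does not vanish, and say $y>Y$ there; the other case is symmetric. By \eqref{ode}, the function $\cos^{n-1}s\,(y'Y-yY')$ is strictly increasing on this interval. But it is nonnegative at $s_0$ and nonpositive at $s_2$, a contradiction.

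For $W(u)=(1-u^2)^2/4$, the Main Theorem therefore holds for all $\e<1/\sqrt8$. This is the whole range in which $u_\e^{-\infty}$ exists, as one sees by testing \eqref{AC} on $\{r<\pi/4\}$ against the Dirichlet eigenfunction $\cos2r$, whose eigenvalue is $8$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A} S. B. Angenent, \emph{Uniqueness of the solution of a semilinear boundary value problem}, Math. Ann. 272 (1985), 129--138.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CGGM} R. Caju, P. Gaspar, M. A. M. Guaraco and H. Matthiesen, \emph{Ground states of semilinear elliptic problems with applications to the Allen--Cahn equation on the sphere}, Calc. Var. Partial Differential Equations 61 (2022). Results are numbered as in arXiv:2006.10607.

\bibitem{Chen} J. Chen, \emph{Allen--Cahn and mean curvature flows from Clifford hypersurfaces to equators}, arXiv:2610.20453.

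\bibitem{CG23} J. Chen and P. Gaspar, \emph{Mean curvature flow and low energy solutions of the parabolic Allen-Cahn equation on the three-sphere}, arXiv:2107.09140.

\bibitem{CG} J. Chen and P. Gaspar, \emph{Morse theory for the Allen-Cahn functional}, arXiv:2310.17096.

\bibitem{CS} Ph. Cl\'ement and G. Sweers, \emph{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 97--121.

\bibitem{DH} E. N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. 419 (1991), 125--139.

\bibitem{FV} A. Farina and E. Valdinoci, \emph{A pointwise gradient bound for elliptic equations on compact manifolds with nonnegative Ricci curvature}, Discrete Contin. Dyn. Syst. 30 (2011), 1139--1144.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

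\bibitem{H} F. Hiesmayr, \emph{Rigidity of low index solutions on $S^3$ via a Frankel theorem for the Allen--Cahn equation}, arXiv:2007.08701.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. (2) 179 (2014), 683--782.

\bibitem{P} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. 192 (2002), 271--282.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Springer, 1984.

\bibitem{SW} A. Salda\~na and T. Weth, \emph{Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains}, arXiv:1110.1543.

\bibitem{S} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 21 (1972), 979--1000.

\end{thebibliography}

\end{document}
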